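\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ft}{\mathbb{F}_2}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Prob}{\mathcal{P}}
\newcommand{\Dis}{\mathcal{D}}
\newcommand{\w}{\mathsf{w}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Correlation measures without diagonal continuity: optimal truncation and local entropy conditions}
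\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fjordholm, Lanthaler and Mishra identified probability measures on $L^p$ with infinite, diagonally continuous hierarchies of multi-point Young measures. We remove the hypothesis of diagonal continuity and show that the resulting correspondence is an isometry for Wasserstein distances. We then prove a version that uses only finitely many marginals. On a cube in $\R^d$, the $k$-point marginal suffices to construct a probability measure on $L^p$, and to determine it, up to an error given by the structure function at scale $k^{-1/d}$. Both errors are optimal for every concave modulus of continuity.

For multi-dimensional scalar conservation laws we prove that statistical solutions are well-posed under a family of local, linear entropy inequalities for the marginals. For data of bounded variation, the moment equations and the three-point inequalities already give uniqueness. The two-point inequalities do not.
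\end{abstract}

\section{Introduction}
Consider the conservation law
\begin{equation}\label{eq:cl}
\partial_tu+\nabla_x\cdot f(u)=0,\qquad u(0,\cdot)=\bar u,
\end{equation}
for an unknown $u(t,x)\in\R^N$, $x\in\R^d$. When $\bar u$ is uncertain, the object to be evolved is the law of $u(t,\cdot)$. The measure-valued solutions of DiPerna \cite{DiP} retain only the distribution of $u$ at single points. For non-atomic data they are not unique, even if $N=1$ \cite{FKMT}.

Fjordholm, Lanthaler and Mishra \cite{FLM} therefore proposed to keep the joint distribution $\nu^k_{x_1,\dots,x_k}$ of the values at any $k$ points. Their main theorem \cite[Theorem 2.7]{FLM} states that a symmetric, consistent, $L^p$-bounded sequence $(\nu^1,\nu^2,\dots)$ comes from a unique probability measure on $L^p$, provided that it is \emph{diagonally continuous}. They defined statistical solutions by evolution equations for the moments of the $\nu^k$, and proved uniqueness in the scalar case under an entropy condition.

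This equivalence underlies the later work on numerical approximation \cite{FLyM,FLMW,GMR} and on incompressible flows \cite{LMP,FMW}; see the survey \cite{GWW}. It was supplemented in \cite{FLMW} by a compactness theorem for uniformly diagonally continuous sequences. To our knowledge, three limitations have remained. The equivalence does not cover hierarchies that lose diagonal continuity, as limits of oscillating approximations do. It needs all marginals, whereas only finitely many can be computed. Finally, the entropy conditions of \cite{FLM,FLMW,GMR} are not inequalities for the marginals. They require that every convex decomposition of the initial measure can be continued to a suitable decomposition at later times.

Our \emph{first aim} is to prove the equivalence without diagonal continuity. Arbitrary hierarchies correspond to probability measures on Young measures, the correspondence is an isometry, and the defect in diagonal continuity measures the distance to the probability measures on $L^p$. The qualitative representation is a short consequence of the de Finetti--Hewitt--Savage theorem \cite{HS}. The isometry is close in spirit to results on exchangeable measures in \cite{HM,KZ}, and its easy half, a bound for the marginals in terms of the measures, is known \cite{LMP}.

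Our \emph{second aim} is to replace the infinite hierarchy by a single marginal $\nu^k$, with optimal errors in both existence and uniqueness. For fields with H\"older exponent $s\le1$ the error is of order $k^{-s/d}$. The existence statement is a finite de Finetti theorem. In contrast with the classical one \cite{DF}, it approximates all $k$ coordinates at once, and the approximation is by functions. Our examples showing optimality adapt two constructions from computer science: $k$-wise independent variables obtained from linear codes \cite{ABI}, and locally consistent solutions of unsolvable parity equations \cite{Gri,Sch}.

Our \emph{final aim} is an entropy condition that is expressed in the marginals. For scalar equations we impose one linear differential inequality on $\nu^k$ for each function of $k$ variables that is convex in each variable separately. We prove existence, uniqueness and $W_1$-stability, with no assumption of diagonal continuity at positive times. For data of bounded variation we also determine how many points the entropy condition must involve, given the moment equations: three suffice and two do not. Hierarchies of $n$-point equations for \eqref{eq:cl} were derived in \cite{Cag}, but we know of no earlier uniqueness theorem of this kind.

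Section \ref{sec:main} contains the main theorem and its optimality. The entropy inequalities are introduced in Section \ref{sec:stat}, and well-posedness is proved in Section \ref{sec:scalar}.

\section{Hierarchies and probability measures}\label{sec:main}
Let $D\subset\R^d$ be a Borel set of positive measure, $U=\R^N$, $1\le p<\infty$ and $\F=L^p(D,U)$.

\subsection{Preliminaries}
For a Polish metric space $X$, let $\Prob_p(X)$ be the space of probability measures with finite $p$th moment, with the Wasserstein metric $W_p$. We use gluing of couplings, measurable selection of optimal plans and Kantorovich--Rubinstein duality; see \cite{Vil}. Fix a continuous $\varrho>0$ on $\R^d$ such that $\lambda=\varrho\,dx|_D$ is a probability measure. If $|D|<\infty$ we take $\varrho$ constant.

We identify a Young measure $\sigma:D\to\Prob(U)$ with the measure $\lambda(dx)\sigma_x(d\xi)$ on $\R^d\times U$. Let $\Y^p=L^p(D,\Prob_p(U))$ be the Polish space of Young measures with $\int_D\ip{\sigma_x}{|\xi|^p}dx<\infty$, with the metric
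\[
\w_p(\sigma,\tilde\sigma)^p=\int_DW_p(\sigma_x,\tilde\sigma_x)^p\,dx .
\]
Its inclusion into $\Prob(\R^d\times U)$ is continuous and injective, so the two Borel structures agree. The map $u\mapsto\delta_u$ embeds $\F$ isometrically as a closed subset of $\Y^p$. We regard $\Prob_p(\F)$ as a subset of $\Prob_p(\Y^p)$.

\begin{definition}
Let $1\le k\le\infty$. A \textbf{hierarchy of length $k$} is a family of Young measures $\nu^j:D^j\to\Prob(U^j)$, indexed by the integers $1\le j\le k$, such that, for a.e.\ $x$:
\begin{enumerate}[label=(\alph*)]
\item $\nu^j_x$ is invariant under simultaneous permutations of the $x_i$ and the $\xi_i$;
\item the marginal of $\nu^j_{x_1,\dots,x_j}$ on the first $j-1$ variables is $\nu^{j-1}_{x_1,\dots,x_{j-1}}$;
\end{enumerate}
and such that $\int_D\ip{\nu^1_x}{|\xi|^p}dx<\infty$. With $B_r(x)=\{y\in D:|x-y|<r\}$, its \textbf{structure function} is
\[
\omega_r(\nu)=\Big(\int_D\frac1{|B_r(x)|}\int_{B_r(x)}\ip{\nu^2_{x,y}}{|\xi_1-\xi_2|^p}\,dy\,dx\Big)^{1/p}.
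\]
\end{definition}

The correlation measures of \cite{FLM} are the infinite hierarchies that are diagonally continuous, meaning that $\omega_r(\nu)\to0$ as $r\to0$.

A \textbf{$j$-sample} of $\nu$ is a random family $(X_i,\Xi_i)_{i\le j}$ with law $\lambda^{\otimes j}(dx)\nu^j_x(d\xi)$. By (a) and (b), every subfamily is again a sample and is independent of the positions $X_i$ that do not belong to it. We compare $k$-point marginals by
\begin{equation}\label{eq:Wk}
W_p^{(k)}(\nu,\tilde\nu)^p=\inf\E\,\frac1k\sum_{i=1}^k\frac{|\Xi_i-\tilde\Xi_i|^p}{\varrho(X_i)},
\end{equation}
where $(X,\Xi)$ and $(X,\tilde\Xi)$ are $k$-samples of $\nu$ and $\tilde\nu$ with the same positions. If $|D|=1$, this equals $\frac1k\int_{D^k}W_p(\nu^k_x,\tilde\nu^k_x)^pdx$ for the $\ell^p$ norm on $U^k$.

\subsection{The main theorem}
\begin{maintheorem}\label{thm:main}\leavevmode
\begin{enumerate}[label=(\roman*)]
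\item The relation
\begin{equation}\label{eq:rep}
\nu^k_x=\int_{\Y^p}\sigma_{x_1}\otimes\dots\otimes\sigma_{x_k}\,d\pi(\sigma)\qquad\text{for all $k$ and a.e.\ }x\in D^k
\end{equation}
is a bijection between infinite hierarchies $\nu$ and measures $\pi\in\Prob_p(\Y^p)$. We write $\nu=\nu[\pi]$.
\item $W^{(k)}_p(\nu[\pi],\nu[\tilde\pi])$ increases to $W_p(\pi,\tilde\pi)$ as $k\to\infty$.
\item For $\nu=\nu[\pi]$, the limit $\omega_0=\lim_{r\to0}\omega_r(\nu)$ exists, and
\[
\omega_0^p=\int_{\Y^p}\int_D\ip{\sigma_x\otimes\sigma_x}{|\xi_1-\xi_2|^p}\,dx\,d\pi(\sigma),\qquad
\frac{\omega_0}2\le\inf_{\mu\in\Prob_p(\F)}W_p(\pi,\mu)\le\omega_0 .
\]
\end{enumerate}
Let now $D=[0,1)^d$. There is a constant $C=C(d,p)$ with the following properties.
\begin{enumerate}[label=(\roman*),resume]
\item For every hierarchy $\nu$ of finite length $k\ge3$ there is $\mu\in\Prob_p(\F)$ with
\[
W_p^{(k)}(\nu,\nu[\mu])\le C\,\omega_{k^{-1/d}}(\nu).
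\]
\item If $\nu=\nu[\pi]$, $\tilde\nu=\nu[\tilde\pi]$ and $k\ge2$, then
\[
W_p^{(k)}(\nu,\tilde\nu)\le W_p(\pi,\tilde\pi)\le C\big(W_p^{(k)}(\nu,\tilde\nu)+\omega_{k^{-1/d}}(\tilde\nu)\big).
\]
\end{enumerate}
\end{maintheorem}

The case $\omega_0=0$ of (i) and (iii) is \cite[Theorem 2.7]{FLM}. In (iv) the hierarchy need not extend to length $k+1$. In (v) only one of the two structure functions appears. The scale $k^{-1/d}$ cannot be improved in either statement.

\begin{theorem}\label{thm:sharp}
Let $D=[0,1)^d$ and $k\ge3$, and let $\Omega$ be concave and nondecreasing on $[0,\infty)$ with $\Omega(0)=0$. With a constant $c=c(d,p)>0$:
\begin{enumerate}[label=(\roman*)]
\item there is a hierarchy $\nu$ of length $k$ such that $W_p^{(k)}(\nu,\nu[\mu])\ge c\,\Omega(k^{-1/d})$ for every $\mu\in\Prob_p(\F)$;
\item there are $\mu,\tilde\mu\in\Prob_p(\F)$ with the same $k$-point marginal such that $W_p(\mu,\tilde\mu)\ge c\,\Omega(k^{-1/d})$.
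\end{enumerate}
The structure functions of $\nu$, $\nu[\mu]$ in (ii), and $\nu[\tilde\mu]$ are at most $\Omega(r)$ for all $r>0$.
\end{theorem}

\subsection{Infinite hierarchies}
\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
By Kolmogorov's extension theorem, an infinite hierarchy has an infinite sample $(X_i,\Xi_i)_{i\ge1}$, which is exchangeable. By de Finetti's theorem \cite{HS}, \cite[Chapter 1]{Kal}, the pairs are i.i.d.\ conditionally on a random measure $\Sigma\in\Prob(\R^d\times U)$. This measure is the almost sure limit of the empirical measures, and its law $\pi$ is unique. The $X_i$ are i.i.d.\ with law $\lambda$, so the first marginal of $\Sigma$ is almost surely $\lambda$. Thus $\Sigma$ is a Young measure. A $k$-sample has law $\E\,\Sigma^{\otimes k}$, which is \eqref{eq:rep}. The case $k=1$ shows that $\pi\in\Prob_p(\Y^p)$. Conversely, \eqref{eq:rep} clearly defines a hierarchy.
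\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Deleting a uniformly chosen index from a coupling of $(k+1)$-samples gives a coupling of $k$-samples with the same cost. Hence $W_p^{(k)}$ is nondecreasing in $k$. Given a coupling $(\Sigma,\tilde\Sigma)$ of $\pi$ and $\tilde\pi$, draw the $X_i$ independently from $\lambda$. Then draw the $(\Xi_i,\tilde\Xi_i)$, conditionally independently, from optimal plans between $\Sigma_{X_i}$ and $\tilde\Sigma_{X_i}$. The cost is $\E\,\w_p(\Sigma,\tilde\Sigma)^p$, so $W_p^{(k)}\le W_p$.

For the converse, take couplings in \eqref{eq:Wk} that are optimal up to $1/k$, and let $L_k=\frac1k\sum_i\delta_{(X_i,\Xi_i,\tilde\Xi_i)}$. The three marginals of $\E L_k$ do not depend on $k$. So the laws of the $L_k$ are tight, and a subsequence converges in law to a random measure $L$. By the proof of (i), the projections $\Sigma,\tilde\Sigma$ of $L$ onto $(x,\xi)$ and $(x,\tilde\xi)$ have laws $\pi,\tilde\pi$. Disintegration in $x$ and lower semicontinuity give
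\[
W_p(\pi,\tilde\pi)^p\le\E\,\w_p(\Sigma,\tilde\Sigma)^p\le\E\int\frac{|\xi-\tilde\xi|^p}{\varrho(x)}\,dL\le\lim_{k\to\infty}W_p^{(k)}(\nu,\tilde\nu)^p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Let $\mathfrak m_r=|B_r(x)|^{-1}\ind_{y\in B_r(x)}\,dx\,dy$. Its first marginal is Lebesgue measure on $D$. Its second marginal has density $\int_{B_r(y)}|B_r(x)|^{-1}dx\le C_d$. Indeed, $B_r(y)$ splits into $C_d$ sets $E$ of diameter less than $r$, and $|B_r(x)|\ge|E|$ for $x\in E$. Consequently
\[
\|W_p(\sigma_x,\sigma_y)\|_{L^p(\mathfrak m_r)}\le C\,\w_p(\sigma,\delta_0),
\]
and the left side tends to $0$ as $r\to0$. To see the latter, embed $\Prob_p(U)$ isometrically in a separable Banach space, with $\delta_0\mapsto0$, and approximate $\sigma$ in $L^p$ by continuous functions with compact support.

Put $T(\alpha,\beta)=\ip{\alpha\otimes\beta}{|\xi_1-\xi_2|^p}^{1/p}$. Then $\omega_r(\nu)$ is the norm of $T(\sigma_x,\sigma_y)$ in $L^p(\pi\otimes\mathfrak m_r)$, and $|T(\alpha,\beta)-T(\alpha,\alpha)|\le W_p(\alpha,\beta)$. Dominated convergence gives the formula for $\omega_0$. Finally, $T(\alpha,\alpha)\le2W_p(\alpha,\delta_\zeta)$ for all $\zeta\in U$, and $W_p(\alpha,\delta_\zeta)\le T(\alpha,\alpha)$ when $\zeta$ is the mean of $\alpha$. These give the two inequalities.
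\end{proof}

\subsection{Finitely many marginals}
Let $D=[0,1)^d$. Constants depend only on $d$ and $p$. Put
\[
s(x,y)=\ip{\nu^2_{x,y}}{|\xi_1-\xi_2|^p},\qquad\Theta(r)=\iint_{|x-y|<r}s(x,y)\,dx\,dy .
\]
For $r\le1$, $\omega_r(\nu)^p$ is comparable to $r^{-d}\Theta(r)$. If $\nu$ has length at least $3$, then
\begin{equation}\label{eq:doubling}
\Theta(tr)\le Ct^A\Theta(r)\qquad(t\ge1,\ r>0).
\end{equation}
Indeed, the existence of $\nu^3$ gives $s(x,y)\le2^{p-1}(s(x,z)+s(z,y))$ a.e. For $r\le\sqrt d$ and $|x-y|<4r/3$, average this over $z\in B_{r/3}(\frac{x+y}2)$ and integrate in $(x,y)$. The result is $\Theta(4r/3)\le C\Theta(r)$. This is trivial for $r>\sqrt d$, and iteration gives \eqref{eq:doubling}.

We now reconstruct a function from $m$ point values $(x_i,\xi_i)$. A fixed grid would have empty cells, while nearest-neighbour interpolation would give some points too much weight. A stopping time avoids both problems. Call a half-open dyadic cube $Q$ \emph{full} if it contains at least $m|Q|/2$ of the $x_i$, and let $L$ be the largest integer with $2^{Ld}\le m$. Starting from $D$, split a cube of generation $l<L$ whenever all of its $2^d$ children are full. The terminal cubes form a partition $\mathcal Q(x)$ of $D$ into full cubes. On $Q\in\mathcal Q(x)$, let $I(x,\xi)$ be the average of the $\xi_i$ with $x_i\in Q$. By Jensen's inequality,
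\begin{equation}\label{eq:Ilip}
\|I(x,\xi)-I(x,\tilde\xi)\|_\F^p\le\frac2m\sum_{i=1}^m|\xi_i-\tilde\xi_i|^p .
\end{equation}

\begin{lemma}\label{lem:interp}
Let $(X_i,\Xi_i)_{i=0}^m$ be a sample of a hierarchy of length at least $\max(3,m+1)$, and let $I$ be built from the pairs with $i\ge1$. Then
\[
\E|\Xi_0-I(X_0)|^p\le Cm\,\Theta(m^{-1/d}).
\]
\end{lemma}
\begin{proof}
If $X_0\in Q\in\mathcal Q$, then $|\Xi_0-I(X_0)|^p\le\frac2{m|Q|}\sum_{i\ge1}\ind_Q(X_i)|\Xi_0-\Xi_i|^p$. Conditioning on the positions and using symmetry, we get
\[
\E|\Xi_0-I(X_0)|^p\le\sum_{l=0}^L\ \sum_{|Q|=2^{-ld}}\frac2{|Q|}\int_Q\int_Qs(x,y)\,\PP(Q\in\mathcal Q\mid X_1=y)\,dx\,dy .
\]
A terminal cube of generation $l<L$ has a child that is not full. Let $q=2^{-(l+1)d}$. Given $X_1$, the number of points in a child is at least a binomial variable $B$ with parameters $(m-1,q)$, and
\[
\PP(B<mq/2)\le2^{mq/2}\,\E\,2^{-B}=2^{mq/2}(1-q/2)^{m-1}\le2e^{-mq/7}.
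\]
Since $mq\ge2^{(L-l-1)d}$, the conditional probability above is at most $C\exp(-c2^{L-l})$, also when $l=L$. As $2^{-L}<2m^{-1/d}$, \eqref{eq:doubling} bounds the sum by
\[
C\sum_{l\le L}e^{-c2^{L-l}}\,2^{ld}\,\Theta(\sqrt d\,2^{-l})\le Cm\,\Theta(m^{-1/d})\sum_{j\ge0}2^{Aj}e^{-c2^j}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iv)]
Let $m=\lfloor(k-1)/2\rfloor$ and denote the bound in Lemma \ref{lem:interp} by $\eps^p$. By \eqref{eq:doubling}, $\eps\le C\omega_{k^{-1/d}}(\nu)$. Take an $m$-sample $\mathcal A$. Extend it to a $k$-sample $(\mathcal A,\mathcal B)$ and to a $2m$-sample $(\mathcal A,\mathcal A')$, with $\mathcal B$ and $\mathcal A'$ conditionally independent given $\mathcal A$. Let $\mu$ be the law of $u=I(\mathcal A')$. It belongs to $\Prob_p(\F)$ by \eqref{eq:Ilip}.

The positions in $\mathcal B$ are independent of $(\mathcal A,\mathcal A')$, and those in $\mathcal A$ are independent of $\mathcal A'$. So the $k$ positions $X_i$ of $(\mathcal A,\mathcal B)$ are jointly independent of $u$, and $(X_i,u(X_i))_{i\le k}$ is a $k$-sample of $\nu[\mu]$.

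For a pair in $\mathcal A$, Lemma \ref{lem:interp} gives $\E|\Xi_i-u(X_i)|^p\le\eps^p$. Since $2m+1\le k$, one more pair can be adjoined to $(\mathcal A,\mathcal A')$. Comparing both interpolants with that pair gives $\E\|I(\mathcal A)-u\|_\F^p\le(2\eps)^p$. For a pair in $\mathcal B$ we have $\E|\Xi_i-I(\mathcal A)(X_i)|^p\le\eps^p$, and therefore $\E|\Xi_i-u(X_i)|^p\le(3\eps)^p$. Hence $W_p^{(k)}(\nu,\nu[\mu])\le3\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(v)]
The first inequality is part of (ii). Take a coupling in \eqref{eq:Wk} with cost $\eps^p$, and put $h=k^{-1/d}$. We apply Lemma \ref{lem:interp} with $m=k$. In an infinite sample directed by $\Sigma$ we have $\E|\Xi_0-I(X_0)|^p=\E\,\w_p(\Sigma,\delta_I)^p$. So the lemma bounds the distance from $\pi$ to the law of $I(X,\Xi)$, and likewise for $\tilde\pi$. Together with \eqref{eq:Ilip}, this yields
\[
W_p(\pi,\tilde\pi)^p\le C\big(\eps^p+k\Theta(h)+k\tilde\Theta(h)\big).
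\]

It remains to eliminate $\Theta$. Choose $r=c_dh\le h$ so that a ball of radius $r$ has volume at most $1/(2k)$. Call a pair of indices $i\ne j$ \emph{isolated} if $|X_i-X_j|<r$ and no third position lies within distance $r$ of $X_i$ or $X_j$. Given $X_i$ and $X_j$, the last condition has probability at least $(1-1/k)^{k-2}\ge e^{-1}$. Each index has at most one isolated partner. Sum the inequality
\[
|\Xi_i-\Xi_j|^p\le3^{p-1}\big(|\Xi_i-\tilde\Xi_i|^p+|\tilde\Xi_i-\tilde\Xi_j|^p+|\tilde\Xi_j-\Xi_j|^p\big)
\]
over the ordered isolated pairs and take expectations:
\[
e^{-1}k(k-1)\Theta(r)\le3^{p-1}\big(2k\eps^p+k(k-1)\tilde\Theta(r)\big).
\]
By \eqref{eq:doubling}, $k\Theta(h)\le C(\eps^p+k\tilde\Theta(h))$. Since $k\tilde\Theta(h)\le C\omega_h(\tilde\nu)^p$, taking the infimum over couplings completes the proof.
\end{proof}

\subsection{Optimality}
\begin{proof}[Proof of Theorem \ref{thm:sharp}]
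Let $A_0\ge20$ be a large absolute constant, and let $\ell$ be the least integer with $n:=\ell^d\ge A_0k$. Divide $D$ into $n$ equal cells with lower corners $y_l$. Fix a Lipschitz function $0\le\psi\le1$ supported in $[0,1]^d$ and equal to $1$ on $[\frac14,\frac34]^d$. We call the corresponding part of a cell its \emph{core}. For $z\in\Ft^n$ put
\[
u_z(x)=\eps\,e_1\sum_{l=1}^n(-1)^{z_l}\psi(\ell(x-y_l)),\qquad\eps=c_d\,\Omega(1/\ell).
\]
By concavity, $\Omega(r)\ge\min(1,\ell r)\Omega(1/\ell)$. Hence $|u_z(x)-u_z(y)|\le\Omega(|x-y|)$ if $c_d$ is small, and $\eps\ge c\,\Omega(k^{-1/d})$. All our examples are built from the $u_z$, so their structure functions are bounded by $\Omega$. We write $|z|$ for the Hamming weight.

\emph{Proof of (ii).} We have $\sum_{i\le n/20}\binom ni\le2^{0.3n}<2^{\lfloor n/2\rfloor}$. We can therefore choose $v_1,\dots,v_n\in\Ft^{\lfloor n/2\rfloor}$ one after another so that any $k$ of them are linearly independent. Let $\tilde z_l=v_l\cdot y$ with $y$ uniform, and let $z$ be uniform in $\Ft^n$. Any $k$ coordinates of $\tilde z$ are uniform, so the laws of $u_z$ and $u_{\tilde z}$ have the same $k$-point marginal. But $\tilde z$ takes at most $2^{n/2}$ values. The probability that $z$ lies within distance $n/20$ of one of them is at most $2^{-0.2n}\le\frac12$. Since $\|u_z-u_{\tilde z}\|_\F^p\ge2^{-d}(2\eps)^p|z-\tilde z|/n$, every coupling costs at least $c\eps^p$.

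\emph{Proof of (i).} For a small absolute $\alpha>0$ there are $a_1,\dots,a_{8n}\in\Ft^n$, each of weight at most $3$, with each coordinate occurring in at most $24$ of them, such that $a_T=\sum_{j\in T}a_j$ satisfies
\begin{equation}\label{eq:expand}
|a_T|\ge|T|/2\qquad\text{whenever }|T|\le\alpha n .
\end{equation}
To see this, match three slots for each $j$ with $24$ slots for each coordinate, uniformly at random, and let $a_j$ be the sum of the three resulting unit vectors. If the $3t$ slots of a set $T$ of size $t$ meet at least $1.8t$ coordinates, then at least $0.6t$ coordinates are met exactly once, and \eqref{eq:expand} holds for $T$. Otherwise at least $1.2t$ slots repeat an earlier coordinate, each with conditional probability at most $4t/n$. The total failure probability is at most $\sum_{1\le t\le\alpha n}(8en/t)^t8^t(4t/n)^{1.2t}$, which is less than $1$ for small $\alpha$.

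Next choose $b_1,\dots,b_{8n}\in\Ft$ so that every $z$ violates at least $2n$ of the equations $a_j\cdot z=b_j$. By Hoeffding's inequality, a random choice fails with probability at most $2^ne^{-n}<1$.

Take $A_0\ge4/\alpha$. For a set $S$ of at most $k$ coordinates, let $G_S$ consist of the sets $T$ with $|T|\le2k$ and $\operatorname{supp}a_T\subset S$. By \eqref{eq:expand}, $G_S$ is closed under symmetric differences and $T\mapsto a_T$ is injective on it. Thus the equations $a_T\cdot z=b_T:=\sum_{j\in T}b_j$, $T\in G_S$, have solutions in $\Ft^S$. Let $P_S$ be the uniform distribution on these solutions. Its Fourier coefficient at $y\in\Ft^S$ is $(-1)^{b_T}$ if $y=a_T$ with $|T|\le2k$, and is $0$ otherwise. This does not depend on $S$, so the $P_S$ are consistent. For $j\le k$, let $\nu^j_x$ be the law of $(u_z(x_1),\dots,u_z(x_j))$, where $z\sim P_S$ and $S$ is the set of cells that contain one of the $x_i$. This defines a hierarchy of length $k$.

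Consider any coupling $(X,\Xi,\tilde\Xi)$ of $k$-samples of $\nu$ and $\nu[\mu]$. Let $E_j$ be the event that each cell in the support of $a_j$ contains exactly one position, and that this position lies in the core. Since $k\ge3$ and $n\le Ck$, we have $\PP(E_j)\ge c$. On $E_j$, read off a bit at each of these positions from the sign of the first component of the value. The bits of $\Xi$ satisfy the $j$th equation.

Conditionally on $E_j$, the bits of $\tilde\Xi$ have the same law as those of $u(Y_l)$. Here $u\sim\mu$, and the $Y_l$ are independent uniform points of the $n$ cores. The full vector of bits of $(u(Y_l))_l$ always violates at least $2n$ equations. So the expected number of $j$ for which $E_j$ occurs and $\tilde\Xi$ violates the $j$th equation is at least $2cn$. Each such $j$ gives an index $i$ with $|\Xi_i-\tilde\Xi_i|\ge\eps$, and each $i$ arises at most $24$ times. Hence $\E\sum_i|\Xi_i-\tilde\Xi_i|^p\ge c\,k\eps^p$.
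\end{proof}

\section{Statistical solutions}\label{sec:stat}
From now on $N=p=1$, $D=\R^d$ and $f\in C^1(\R,\R^d)$, with $f(0)=0$. Let $S_t$ be the Kruzhkov semigroup \cite{Kru}, extended by continuity to an order-preserving contraction semigroup on $\F=L^1(\R^d)$. Write $q(\xi,c)=\sgn(\xi-c)(f(\xi)-f(c))$ and
\[
\Gamma(\xi)=|\xi|+\int_0^{|\xi|}\max_{|s|\le r}|f'(s)|\,dr .
\]
The function $\Gamma$ is convex and dominates $|f|$.

\subsection{Motivation and definition}
If $u$ solves \eqref{eq:cl} with an added viscosity $\eps\Delta u$, then $\eta(u(t,x_1),\dots,u(t,x_k))$ satisfies a balance law with source $-\eps\sum_i\partial_i^2\eta\,|\nabla u(t,x_i)|^2$. No mixed derivatives of $\eta$ occur. This suggests the following class of entropies.

Fix a closed interval $U_0\ni0$, possibly $\R$, in which all hierarchies take their values. A \textbf{$k$-point entropy} is a Lipschitz function $\eta:U_0^k\to\R$ that is convex in each variable separately. Its fluxes are
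\[
q_i(\xi)=\int_0^{\xi_i}f'(s)\,\partial_i\eta(\xi_1,\dots,\xi_{i-1},s,\xi_{i+1},\dots,\xi_k)\,ds,
\]
and they satisfy $|q_i|\le C\Gamma(\xi_i)$.

\begin{definition}
Let $\bar\nu$ and $\nu_t$, $t>0$, be infinite hierarchies, with $\nu^k_{t,x}$ measurable in $(t,x)$. Assume that $\int\ip{\bar\nu^1_x}{\Gamma}dx$ and $\int_0^T\!\int\ip{\nu^1_{t,x}}{\Gamma}dx\,dt$ are finite for all $T$. We say that $(\nu_t)$ satisfies \textbf{$(E_k)$ with datum $\bar\nu$} if
\begin{align*}
\Dis(\eta,\phi):={}&\int_0^\infty\!\!\int\Big(\partial_t\phi\,\ip{\nu^k_{t,x}}{\eta}+\sum_{i=1}^k\nabla_{x_i}\phi\cdot\ip{\nu^k_{t,x}}{q_i}\Big)dx\,dt\\
&+\int\phi(0,x)\ip{\bar\nu^k_x}{\eta}\,dx\ \ge\ 0
\end{align*}
for all $k$-point entropies $\eta$ and all $0\le\phi\in C_c^\infty([0,\infty)\times\R^{dk})$.
\end{definition}

Condition $(E_1)$ is DiPerna's entropy inequality, and $(E_k)$ implies $(E_{k-1})$. By consistency, adding to $q_i$ a function that does not depend on $\xi_i$ leaves $\Dis$ unchanged. If $U_0$ is compact, then $\pm\xi_1\cdots\xi_k$ are entropies. In that case $(E_k)$ contains the moment equation
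\begin{equation}\tag{$M_k$}
\Dis(\xi_1\cdots\xi_k,\phi)=0\qquad\text{for all }\phi .
\end{equation}
These equations define statistical solutions in \cite[Definition 3.2]{FLM}. We denote by $\bar\pi$ and $\pi_t$ the measures given by Theorem \ref{thm:main}(i). Since that bijection is Borel between standard Borel spaces, $t\mapsto\pi_t$ is measurable.

\subsection{The canonical statistical solution}
\begin{lemma}\label{lem:diss}
Let $U_0$ be compact and let $u\in C([0,\infty),L^1_{\rm loc})$ take values in $U_0$. Suppose that there is a locally finite signed measure $\kappa$ on $[0,\infty)\times\R^d\times U_0$, with no mass at $t=0$, such that for $t>0$
\[
\partial_t\eta(u)+\nabla_x\cdot q_1(u)=-\int\eta''(c)\,\kappa(\cdot,\cdot,dc)\qquad\text{for all }\eta\in C^2(U_0).
\]
Then, for $\nu^k_{t,x}=\bigotimes_i\delta_{u(t,x_i)}$ with datum given by $u(0)$, and for all $\eta\in C^2(U_0^k)$,
\begin{equation}\label{eq:diss}
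\Dis(\eta,\phi)=\sum_{i=1}^k\int\phi\;\partial_i^2\eta\big(u(t,x_1),\dots,c,\dots,u(t,x_k)\big)\,d\kappa(t,x_i,c)\prod_{j\ne i}dx_j ,
\end{equation}
where $c$ stands in the $i$th place.
\end{lemma}
\begin{proof}
The functions $t\mapsto\int\phi_i\,\eta_i(u(t))\,dx$ are continuous and locally of bounded variation, so they obey the product rule. This gives \eqref{eq:diss} for $\eta=\prod\eta_i(\xi_i)$ and $\phi=\theta(t)\prod\phi_i(x_i)$. Both sides are bilinear and continuous, and the general case follows by density.
\end{proof}

Every $k$-point entropy on a compact box is a uniform limit of smooth ones with bounded Lipschitz constants: dilate slightly and mollify. Derivatives of convergent convex functions of one variable converge a.e., so the fluxes converge boundedly at every point. Thus smooth entropies suffice to verify $(E_k)$. The same fact shows that the $q_i$ are continuous.

\begin{proposition}\label{prop:exist}
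If $\bar\mu\in\Prob(\F)$ is carried by $U_0$-valued functions and $\iint\Gamma(\bar u)\,dx\,d\bar\mu<\infty$, then $\nu[S_t\#\bar\mu]$ satisfies $(E_k)$ for all $k$.
\end{proposition}
\begin{proof}
For bounded $\bar u$, the function $S_t\bar u$ satisfies the hypothesis of Lemma \ref{lem:diss} with $\kappa\ge0$ \cite{LPT}. Hence $\Dis\ge0$. Also $\int\Gamma(S_t\bar u)\le\int\Gamma(\bar u)$, and by Fatou's lemma this bound extends to unbounded data. For such data, truncate $\bar u$. The resulting solutions converge in $L^1$ and lie between $S_t(-|\bar u|)$ and $S_t|\bar u|$, so $\Dis\ge0$ persists by dominated convergence. Now integrate with respect to $\bar\mu$.
\end{proof}

\section{Well-posedness for scalar conservation laws}\label{sec:scalar}
\subsection{The full entropy hierarchy}
\begin{theorem}\label{thm:unique}
Let $(\nu_t)$ satisfy $(E_k)$ for all $k$, with an arbitrary datum $\bar\nu$. Then for a.e.\ $t>0$ and every $\bar\mu\in\Prob_1(\F)$,
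\[
W_1(\pi_t,S_t\#\bar\mu)\le W_1(\bar\pi,\bar\mu).
\]
In particular, if $\bar\nu$ is diagonally continuous, then $\pi_t=S_t\#\bar\pi$ for a.e.\ $t$.
\end{theorem}

Compared with \cite[Theorem 4.7]{FLM}, no decompositions of $\pi_t$ are postulated and diagonal continuity for $t>0$ is a conclusion. The data need not be bounded, and the only integrability required is that of $\Gamma$.

\begin{proof}
Call $\Phi\in C^2([0,\infty)^n)$ a \emph{profile} if it is nondecreasing in each variable and, for some $R$ and all $j$, does not depend on $z_j$ when $z_j\ge R$. For $\phi\in C_c^\infty(\R^d)$ and $c\in\R$ put
\[
H_{\phi,c}(\sigma)=\int\phi\,\ip{\sigma_x}{|\xi-c|}\,dx,\qquad Q_{\phi,c}(\sigma)=\int\nabla\phi\cdot\ip{\sigma_x}{q(\xi,c)}\,dx .
\]
Throughout, $\theta\ge0$ is a Lipschitz function with compact support in $[0,\infty)$.

\emph{Step 1: nonlinear functionals.} Let $H_j=H_{\phi_j,c_j}$ and $Q_j=Q_{\phi_j,c_j}$ with $\phi_j\ge0$, $j\le n$. We claim that for every profile $\Phi$,
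\begin{equation}\label{eq:liou}
\int_0^\infty\!\!\int\Big(\theta'\Phi(H)+\theta\sum_j\partial_j\Phi(H)Q_j\Big)d\pi_t\,dt+\theta(0)\int\Phi(H)\,d\bar\pi\ge0 .
\end{equation}
After rescaling $\Phi$ we may assume $\int\phi_j=1$. Take $k=nm$ variables $\xi_{ij}$, $i\le m$, $j\le n$, and set
\[
Z_j=\frac1m\sum_i|\xi_{ij}-c_j|,\qquad\eta=\Phi(Z)+\frac Am\sum_{i,j}\beta_m(\xi_{ij}).
\]
Here $A=\max_j\|\partial_j^2\Phi\|_\infty$, $\beta_m(0)=\beta_m'(0)=0$, and $\beta_m''=m^{-1}\ind_{[-R'm,R'm]}$ with $R'=R+\max|c_j|$. Because $\partial_j\Phi\ge0$, the distributional second derivative of $\Phi(Z)$ in $\xi_{ij}$ is at least $-Am^{-1}\beta_m''(\xi_{ij})$. Also $|\beta_m'(\xi)|\le\min(|\xi|/m,R')$. Thus $\eta$ is a $k$-point entropy.

Apply $(E_k)$ with $\phi=\theta(t)\prod\phi_j(x_{ij})$ and insert \eqref{eq:rep}. For fixed $\sigma$, we integrate over independent pairs $(x_{ij},\xi_{ij})$ with laws $\phi_j(x)dx\,\sigma_x(d\xi)$. By the law of large numbers, $Z\to H(\sigma)$ as $m\to\infty$. The terms $\beta_m$ contribute $A\sum_j\int\phi_j\ip{\sigma_x}{\beta_m}dx$, which tends to $0$.

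For the fluxes, let $Z^{ij}$ be $Z$ with the summand $(i,j)$ omitted. Then
\[
m\,q_{ij}=\partial_j\Phi(Z^{ij})\big(q(\xi_{ij},c_j)-q(0,c_j)\big)+O\Big(\Gamma(\xi_{ij})\min\Big(1,\frac{1+|\xi_{ij}|}m\Big)\Big).
\]
The vector $Z^{ij}$ does not involve the pair $(i,j)$, and $\int\nabla\phi_j=0$. So the flux terms, summed over $i$, converge to $\partial_j\Phi(H)Q_j$. All terms are bounded by $C(1+\int\ip{\sigma_x}{\Gamma}dx)$, and \eqref{eq:liou} follows by dominated convergence.

\emph{Step 2: time dependence.} Inequality \eqref{eq:liou} remains true for smooth $\phi_j(t,x)\ge0$ supported in a fixed compact set of $x$, provided $Q_j$ is replaced by $Q_j+H_{\partial_t\phi_j,c_j}$. Indeed, let $\theta_l$ be the piecewise linear hat functions of the grid $l\tau$, $l\ge0$. Apply \eqref{eq:liou} to $\phi_j(l\tau,\cdot)$ and $\theta\theta_l$, sum over $l$, and let $\tau\to0$.

\emph{Step 3: comparison with entropy solutions.} Let $v_j(t)=S_t\bar v_j$ with $\bar v_j\in L^1\cap L^\infty$, and put $K_j(t,\sigma)=\w_1(\sigma,\delta_{v_j(t)})$. We claim that for every profile $\Psi$,
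\begin{equation}\label{eq:mono}
\int\Psi(K(t,\sigma))\,d\pi_t\le\int\Psi(K(0,\sigma))\,d\bar\pi\qquad\text{for a.e.\ }t .
\end{equation}
Let $\chi_\ell=\chi(\cdot/\ell)$ be a standard cutoff in $x$. Let $\rho_\eps*$ be a space-time mollification that uses only later times. Let $v_j^\delta$ take finitely many values and satisfy $|v_j^\delta-v_j|\le\delta$. Then
\[
\int\chi_\ell\,\ip{\sigma_x}{\rho_\eps*|\xi-v_j^\delta|}\,dx=\sum_cH_{\phi_{j,c},c}(\sigma),\qquad\phi_{j,c}=\chi_\ell\,\rho_\eps*\ind_{\{v_j^\delta=c\}}\ge0 .
\]
The composition of $\Psi$ with these finite sums is a profile, so Step 2 applies. The factor multiplying $\theta\,\partial_j\Psi$ is
\[
\int\Big\langle\sigma_x,\ \partial_t\big(\chi_\ell\,\rho_\eps*|\xi-v_j^\delta|\big)+\nabla_x\cdot\big(\chi_\ell\,\rho_\eps*q(\xi,v_j^\delta)\big)\Big\rangle dx,
\]
with derivatives taken at fixed $\xi$. As $\delta\to0$ we may replace $v_j^\delta$ by $v_j$, uniformly in $\sigma$. Kruzhkov's inequality for $v_j$, with the constant $\xi$, then bounds this factor from above by
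\[
\int\nabla\chi_\ell\cdot\ip{\sigma_x}{\rho_\eps*q(\xi,v_j)}\,dx\le\frac C\ell\Big(\int\ip{\sigma_x}{\Gamma}\,dx+\int\Gamma(\bar v_j)\,dx\Big).
\]
Since $0\le\partial_j\Psi\le C$, letting $\eps\to0$ and then $\ell\to\infty$ gives
\[
\int_0^\infty\theta'(t)\int\Psi(K(t))\,d\pi_t\,dt+\theta(0)\int\Psi(K(0))\,d\bar\pi\ge0 .
\]
This implies \eqref{eq:mono}.

\emph{Step 4: duality.} Choose the $\bar v_j$ dense in $\F$. By separability and uniform approximation, there is a single null set of times outside which \eqref{eq:mono} holds for all $n$ and all continuous nondecreasing $\Psi$ that are eventually constant in each variable in the above sense. Fix $t$ outside this set.

Let $G$ be $1$-Lipschitz on $\Y^1$ with $|G|\le B$. Put $a_j=G(\delta_{v_j(t)})$ and $\Psi(z)=\min(B,\min_{j\le n}(a_j+z_j))$. Then $G\le\Psi(K(t,\cdot))$. Letting $n\to\infty$ in \eqref{eq:mono}, we obtain
\[
\int G\,d\pi_t\le\int\tilde G\,d\bar\pi,\qquad\tilde G(\sigma)=\min\Big(B,\inf_j\big(a_j+\w_1(\sigma,\delta_{\bar v_j})\big)\Big).
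\]
The function $\tilde G$ is $1$-Lipschitz. By density and the continuity of $S_t$, it satisfies $\tilde G(\delta_u)\le G(\delta_{S_tu})$. Hence
\[
\int G\,d(\pi_t-S_t\#\bar\mu)\le\int\tilde G\,d(\bar\pi-\bar\mu)\le W_1(\bar\pi,\bar\mu).
\]
Take the supremum over $G$. For the last assertion, use Theorem \ref{thm:main}(iii) and choose $\bar\mu=\bar\pi$.
\end{proof}

\subsection{Three points suffice}
\begin{theorem}\label{thm:three}
Let $U_0$ be compact, and let $\bar\mu\in\Prob_1(\F)$ satisfy $V:=\int\TV(\bar u)\,d\bar\mu<\infty$. If $(\nu_t)$ satisfies $(E_3)$ and all the moment equations $(M_k)$ with datum $\nu[\bar\mu]$, then $\pi_t=S_t\#\bar\mu$ for a.e.\ $t$.
\end{theorem}

We use the superposition principle of Ambrosio and Trevisan \cite[Theorem 7.1]{AT}. Let $t\mapsto\mathfrak n_t\in\Prob(\R^\infty)$ be weakly continuous on $[0,T]$, and let $b$ be a Borel vector field with each component bounded. Suppose that $\frac d{dt}\int g\,d\mathfrak n_t=\int b\cdot\nabla g\,d\mathfrak n_t$ in distributions for all smooth cylindrical $g$. Then there is a random path, with absolutely continuous coordinates, that solves $\dot\gamma=b(\gamma)$ and has law $\mathfrak n_t$ at each time $t$.

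\begin{proof}
\emph{Step 1: bounded variation.} For $\eta=|\xi_1-\xi_2|$, both fluxes may be taken to be $q(\xi_1,\xi_2)$. Use $(E_2)$ with $\phi=\theta(t)\chi_\ell(x_1)\rho(x_2-x_1)$, $\rho\ge0$, and let $\ell\to\infty$. For a.e.\ $t$ and, by separability, all such $\rho$,
\[
\iint\rho(y-x)\ip{\nu^2_{t,x,y}}{|\xi_1-\xi_2|}\,dx\,dy\le V\int|h|\rho(h)\,dh .
\]
By Theorem \ref{thm:main}(iii), $\pi_t$ is carried by $\F$. Concentrating $\rho$ gives $\int\|u(\cdot+h)-u\|_\F\,d\pi_t\le V|h|$. Fatou's lemma then gives $\int\TV(u)\,d\pi_t\le dV$.

\emph{Step 2: a random weak solution.} Let $\phi_j\in C_c^\infty(\R^d)$ be dense in $W^{1,1}$. The map $\iota(u)=(\int\phi_ju)_j$ embeds the weak* compact set of $U_0$-valued functions onto a compact subset of $\R^\infty$. On that subset define $b_j(\iota(u))=\int\nabla\phi_j\cdot f(u)\,dx$, and put $b=0$ elsewhere. The equations $(M_k)$ are the continuity equation for $\iota\#\pi_t$, with datum $\iota\#\bar\mu$, tested against polynomials. By density it holds for all smooth cylindrical functions, and $\iota\#\pi_t$ has a weakly continuous representative.

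The superposition principle now yields a random $U_0$-valued weak solution $u$ on $[0,T]$, with $u(0)\sim\bar\mu$ and $u(t)\sim\pi_t$ for a.e.\ $t$. By Step 1, $\E\int_0^T\TV(u(t))\,dt<\infty$. The equation then shows that almost surely $u\in BV_{\rm loc}\cap C([0,T],L^1_{\rm loc})$. By Kruzhkov's theorem, it suffices to prove that $u$ is almost surely an entropy solution.

\emph{Step 3: the jumps.} On the jump set $J$ of $u$, let $a<b$ be the two traces, and let $(n_t,n_x)$ be the unit normal pointing towards $b$. By the Rankine--Hugoniot condition, $n_x\ne0$. Put $n=n_x/|n_x|$ and
\[
F(a,c,b)=f(c)-f(a)-\frac{f(b)-f(a)}{b-a}(c-a).
\]
Then $|F|\le C\min(c-a,b-c)$ for $a<c<b$. The chain rule in $BV$ \cite[Theorem 3.96]{AFP} and an integration by parts in $c$ show that Lemma \ref{lem:diss} applies with
\begin{equation}\label{eq:kappa}
\kappa=(F\cdot n)\,\gamma,\qquad\gamma=\ind_{a<c<b}\,dc\;|n_x|\,\mathcal H^d|_J .
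\end{equation}
The mass of $\gamma$ is at most $\int_0^T\TV(u(t))\,dt$. Jump sets, traces and normals are Borel functions of $(u,t,x)$, so we may take expectations. We must show that $F\cdot n\ge0$ $\gamma$-a.e., almost surely.

We also need that, at $\mathcal H^d$-a.e.\ $(t,x)\in J$,
\begin{equation}\label{eq:trace}
u(t,x+\eps z)\to a\,\ind_{z\cdot n<0}+b\,\ind_{z\cdot n>0}\qquad\text{in }L^1_{\rm loc}(dz)\text{ as }\eps\to0 .
\end{equation}
For a fixed direction $e\in S^{d-1}$, the slicing theorem \cite[Theorem 3.108]{AFP} identifies the one-sided limits along $(0,e)$ at $\mathcal H^d$-a.e.\ point of $J$ with $n\cdot e\ne0$. Fubini's theorem in $e$ and polar coordinates give \eqref{eq:trace}.

\emph{Step 4: an entropy that isolates one type of jump.} Let $0\le h\in C_c^\infty(\{\xi_1<\xi_2<\xi_3\})$, and set
\[
g_0(\xi)=\int_{-\infty}^{\xi_2}(\xi_2-s)h(\xi_1,s,\xi_3)\,ds,\qquad g(\xi)=g_0(\xi)-\frac{\xi_2-\xi_1}{\xi_3-\xi_1}\,g_0(\xi_1,\xi_3,\xi_3).
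\]
The last term vanishes near $\xi_1=\xi_3$, so $g$ is smooth. We have $\partial_2^2g=h$, and $g=0$ on the planes $\xi_2=\xi_1$ and $\xi_2=\xi_3$. Therefore, for some $A$,
\[
|\partial_1^2g|\le2A|\xi_2-\xi_3|,\qquad|\partial_3^2g|\le2A|\xi_2-\xi_1|\qquad\text{on }U_0^3 .
\]
Let $\beta$ be an even mollification of $|s|$ at scale $\delta$. Then $\beta\ge|s|$, $\beta(0)\le\delta$ and $0\le\beta''\le C\delta^{-1}\ind_{[-\delta,\delta]}$. It follows that
\[
\eta=g+A\,\beta(\xi_2-\xi_3)\,\xi_1^2+A\,\beta(\xi_2-\xi_1)\,\xi_3^2
\]
is a three-point entropy. For $l,c,r\in U_0$ it satisfies
\begin{multline}\label{eq:detect}
\partial_1^2\eta(c,r,r)+\partial_2^2\eta(l,c,r)+\partial_3^2\eta(l,l,c)\\
=h(l,c,r)+O\big(\delta+\beta''(c-l)+\beta''(c-r)\big).
\end{multline}

\emph{Step 5: passing to small scales.} Fix $0\le\psi\in C_c^\infty((0,T)\times\R^d)$. Let $\Lambda$ be the expectation of the image of $\psi\gamma$ under the map to $(a,c,b,n)$. It is a finite measure. Almost every $e\in S^{d-1}$ satisfies $\Lambda(n\cdot e=0)=0$; fix such an $e$. Let $\rho$ be a smooth probability density supported in the ball of radius $\tau$ about $e$, and put $\rho_\eps=\eps^{-d}\rho(\cdot/\eps)$. Apply $(E_3)$ to $\eta$ and
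\[
\phi=\psi(t,x_2)\,\rho_\eps(x_2-x_1)\,\rho_\eps(x_3-x_2),
\]
and evaluate $\Dis$ by the expectation of \eqref{eq:diss}.

Consider a jump with $n\cdot e>\tau$. If it is located at $x_1$, the other two points lie on the side of $b$. If it is located at $x_3$, they lie on the side of $a$. If it is located at $x_2$, then $x_1$ lies on the side of $a$ and $x_3$ on the side of $b$. By \eqref{eq:trace}, its contribution as $\eps\to0$ is $F\cdot n$ times \eqref{eq:detect} with $(l,r)=(a,b)$. For $n\cdot e<-\tau$ the same holds with $(l,r)=(b,a)$, and $h(b,c,a)=0$. The remaining jumps contribute at most $C_\eta\Lambda(|n\cdot e|\le\tau)$ in the limit.

Let $\eps\to0$, then $\tau\to0$, and then $\delta\to0$. The error in \eqref{eq:detect}, multiplied by $|F|$, is bounded uniformly in $\delta$ and tends to $0$ whenever $a<c<b$. We obtain
\[
\int h(a,c,b)\,\ind_{n\cdot e>0}\;F(a,c,b)\cdot n\,d\Lambda\ge0 .
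\]
Since $h$ is arbitrary, we can disintegrate $\Lambda$ with respect to $(a,c,b)$. For almost every triple and all $e$ in a countable dense set,
\[
\int\ind_{n\cdot e>0}\,F\cdot n\,d\Lambda_{a,c,b}(n)\ge0 .
\]
If $F(a,c,b)\ne0$, let $e\to-F/|F|$. By dominated convergence, $\int\min(F\cdot n,0)\,d\Lambda_{a,c,b}\ge0$. Hence $F\cdot n\ge0$ $\Lambda$-a.e. As $\psi$ was arbitrary, $\kappa\ge0$ almost surely.
\end{proof}

\subsection{Two points do not suffice}
\begin{theorem}\label{thm:two}
Theorem \ref{thm:three} is false with $(E_2)$ in place of $(E_3)$, already for $d=1$, $U_0=[-2,2]$ and $f(u)=2u^2-u^4$.
\end{theorem}
\begin{proof}
Let $\bar\mu$ be the law of $\bar u=a\ind_{(-40,z)}+b\ind_{(z,40)}$, where $(a,b)$ is chosen from the table and $z$ is uniform in the indicated interval.
\[
\begin{array}{c|c|c|c|c}
\text{type}&(a,b)&\text{probability}&z&\text{shock speed}\\\hline
0&(-1,1)&1/9&[0,1]&0\\
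1&(-2,1)&4/9&[-3,1]&3\\
2&(-1,2)&4/9&[0,4]&-3
\end{array}
\]
For $t\le1$, propagate the middle jump as a single shock, and resolve the jumps at $\pm40$ by their entropy solutions. Since $|f'|\le24$, the outer waves stay in $|x|\ge16$, while the middle shock stays in $[-3,4]$. For $t>1$, continue with $S_{t-1}$. This is a random weak solution, so all $(M_k)$ hold by \eqref{eq:diss}.

By \eqref{eq:kappa}, the three middle shocks have the following densities in $c\in(a,b)$:
\[
F_0(c)=-(1-c^2)^2,\qquad F_1(c)=(1-c)\big(3-(1-c)(1+c)^2\big),\qquad F_2(c)=F_1(-c).
\]
The function $(1-c)(1+c)^2$ is at most $3$ on $[-2,1]$ and at most $32/27$ on $[-1,1]$. Thus $F_1,F_2\ge0$, and $F_0+F_1\ge0$ and $F_0+F_2\ge0$ on $[-1,1]$. The only negative part of $\kappa$ comes from shocks of type $0$, which lie in $\{t\le1,\ 0\le x\le1\}$. Throughout this region, the position of the middle shock has density $1/9$ for each of the three types.

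Consider the term $i=1$ in the expectation of \eqref{eq:diss}, for a smooth two-point entropy. Solutions of types $0$ and $1$ whose middle shock is at $x_1$ at time $t$ coincide to the right of $x_1$. For $x_2>x_1$, their joint contribution from $c\in[-1,1]$ is therefore
\[
\frac19\int_{-1}^1(F_0+F_1)(c)\,\partial_1^2\eta(c,u(t,x_2))\,dc\ge0 .
\]
For $x_2<x_1$, use types $0$ and $2$ in the same way. All other contributions are nonnegative, and the term $i=2$ is treated symmetrically. Hence $(E_2)$ holds.

For $0<t\le1$ our solution takes only the values $\pm1,\pm2$ on $[-10,10]$. The entropy solution for data of type $0$ contains a rarefaction wave through $u=0$, because $f$ is strictly convex near $0$ and agrees there with its convex envelope on $[-1,1]$. So even $\nu^1_t$ differs from the one-point marginal of $S_t\#\bar\mu$.
\end{proof}

\section{Discussion}
Symmetry, consistency and an $L^p$ bound are enough to represent a hierarchy by a probability measure. Diagonal continuity decides only whether that measure lives on functions or on Young measures. On the cube, Theorems \ref{thm:main} and \ref{thm:sharp} also determine, up to constants, the worst-case error made by stopping at $k$ points. These results do not involve an equation, so they apply equally to systems of conservation laws and to incompressible flows.

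For scalar equations, Proposition \ref{prop:exist} and Theorem \ref{thm:unique} give well-posedness under conditions that are linear in the marginals and local in $(t,x_1,\dots,x_k)$. Theorems \ref{thm:three} and \ref{thm:two} show that, for bounded data of finite mean variation and general fluxes, the least number of points needed in the entropy condition is exactly three.

The proof of Theorem \ref{thm:three} relies on the structure of $BV$ functions. We have not been able to decide whether some fixed $(E_k)$, together with the moment equations, gives uniqueness for all bounded data. We make no claim about uniqueness for systems.

\end{document}
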